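\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof of homogenization]{A Short Proof of Homogenization for SDEs with
State-Dependent Coefficients, with Applications to Generalized Langevin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general homogenization theorem of Lim, Wehr and
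Lewenstein. One deterministic linear ODE, solved three times, supplies a
Lyapunov function and a change of the slow variable. It\^o's formula and
Gronwall's lemma then give the limit. Convergence in probability is proved under
the original hypotheses, and also for correlated noises and unbounded
coefficients. The original statement about the rate needs two corrections, as we
show by counterexamples. We prove it in corrected form, with the original exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The velocity of a diffusing particle often relaxes much faster than its
position, and one would like to eliminate it from the model. When the damping
depends on the position, the elimination leaves behind a \emph{noise-induced
drift}. For damping matrices with positive definite symmetric part this was
proved in \cite{HMVW}, and rates of convergence were obtained in
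\cite{BHVW,BW18}. Generalized Langevin equations (GLEs) have fast memory and
noise variables as well. They lead to damping matrices for which only the
location of the spectrum is known \cite{LW}.

Lim, Wehr and Lewenstein \cite[Theorem A.6]{LWL} formulated a general theorem
for such systems and derived their results on GLEs from it. Their proof bounds
the fundamental matrix along the random trajectory, then a stochastic
convolution, then integrals against products of momenta, and ends with a long
term-by-term comparison. We show that the theorem can be reached without these steps.

\subsection{Definitions and Models}

Fix $T>0$ and a multidimensional Wiener process $W$ on a filtered probability
space satisfying the usual conditions. For small $\ep>0$, let
$(x^\ep,v^\ep)\in\RR^{n_1}\times\RR^{n_2}$ solve
\begin{equation}\label{sde}
\begin{aligned}
dx^\ep&=a_1v^\ep\,dt+b_1\,dt+\sigma_1\,dW,\\
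\ep\,dv^\ep&=a_2v^\ep\,dt+b_2\,dt+\sigma_2\,dW
\end{aligned}
\end{equation}
on $[0,T]$. The coefficients $a_i,b_i,\sigma_i$ are functions of $(t,x,\ep)$,
evaluated at $x=x^\ep(t)$. Their limits as $\ep\to0$ are $A_i,B_i,\Sigma_i$.
We write $^*$ for the transpose, $\nabla=\nabla_x$ and
$\partial_l=\partial/\partial x_l$, and we sum over repeated indices. Set
\[
G=-A_1A_2^{-1},\qquad
J=\int_0^\infty e^{sA_2}\Sigma_2\Sigma_2^*e^{sA_2^*}\,ds,
\]
so that $A_2J+JA_2^*=-\Sigma_2\Sigma_2^*$. The \emph{homogenized equation} is
\begin{equation}\label{limit}
dX=B(t,X)\,dt+\Sigma(t,X)\,dW,\qquad
B=B_1+GB_2+S,\qquad \Sigma=\Sigma_1+G\Sigma_2,
\end{equation}
with the noise-induced drift
\begin{equation}\label{drift}
S_i=(\partial_lG_{ij})\,(A_1J+\Sigma_1\Sigma_2^*)_{lj}.
\end{equation}
In \cite[Theorem A.6]{LWL} the two lines of \eqref{sde} are driven by disjoint
blocks of $W$. Then $\Sigma_1\Sigma_2^*=0$, and \eqref{limit} is the limiting
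equation stated there.

\subsection{Goals, Organization and Summary of Results}

\noindent{\bf Goals.}
We want a proof that $x^\ep\to X$, with a rate, which uses only textbook
stochastic calculus and linear ODEs.

Direct arguments are known for narrower classes of systems. Blassel \cite{Bl}
gives a short derivation for equilibrium Langevin dynamics, resting on
hypocoercive estimates. Cerrai, Flandoli and Xie \cite{CFX} treat
Ornstein--Uhlenbeck forcing by averaging over short time intervals. Our proof
belongs to the method of correctors \cite{Ku,PSV}, which was applied to small
mass limits in \cite{BW19,CD}. In particular, Li, Xie, Yang and Zhang
\cite{LXYZ} use explicit linear and quadratic correctors for autonomous equations
with coercive damping and nondegenerate noise. The plan of confining the process
near a stable manifold, and then applying It\^o's formula to a function constant
along the fast flow, is Katzenberger's \cite{Ka}. Our change of variable is a
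quadratic approximation to such a function.

The simplification comes from the choice of the cell equation. We leave the
noise out of it, keep the time derivative in it, and use the $\ep$-dependent
matrix $a_2$. It is then a finite-dimensional linear ODE. There is no invariant
measure or centering condition, and no coefficient is differentiated in time.
The same ODE produces the Lyapunov function, so the lack of coercivity needs no
separate theory. Time-dependent cell equations occur in \cite{SWX,WXXY}, and
smoothing of correctors on an $\ep$-dependent scale occurs in \cite{RX}.

\medskip
\noindent{\bf Organization.}
Section \ref{s:gle} presents the application to GLEs. The general theorem is
stated in Section \ref{s:thm} and proved in Section \ref{s:proof}. Final remarks
are in Section \ref{s:end}, and the counterexamples are in Appendix \ref{s:ex}.

\medskip
\noindent{\bf Summary of Results.}
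\begin{itemize}
\item Theorem \ref{main}(i) is the convergence statement of
\cite[Theorem A.6]{LWL}, with no added hypothesis.
\item Theorem \ref{main}(ii)--(iii) gives the rate of that theorem for all
moments. The rate statement as printed in \cite{LWL} is false. It needs some
regularity in time (Example \ref{ex:time}), and its random threshold $\ep_1$ need
not exist for a continuum of values of $\ep$ (Example \ref{ex:threshold}).
Remark \ref{compare} explains the two corrections.
\item Corollary \ref{gle} recovers the small mass limit for GLEs.
\end{itemize}

\section{Application to Generalized Langevin Equations}\label{s:gle}

Consider a particle of mass $m$ with position $z$ and velocity $v$, a memory
variable $y$ and a colored noise $\eta$:
\begin{align*}
dz&=v\,dt, & m\,dv&=(-\gamma_0v-h_1y+h_2\eta+F_e)\,dt+\sigma_0\,dW',\\
dy&=(-\Gamma_1y+h_3v)\,dt, & d\eta&=-\Gamma_2\eta\,dt+D\,dW''.
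\end{align*}
Here $W',W''$ are independent Wiener processes, $\Gamma_1,\Gamma_2,D$ are
constant matrices, and the other coefficients depend on $(t,z)$. The GLEs of
\cite[Section 5]{LWL} have this form.

\begin{cor}\label{gle}
Let $\gamma_0,h_3$ be as regular as the $a_i$, and $h_1,h_2,F_e,\sigma_0$ as
regular as the $b_i$, in Assumption \ref{a:reg}. Let $-\gamma_0$ satisfy
Assumption \ref{a:stab}. Suppose the initial data do not depend on $m$ and have
all moments. Then, as $m\to0$, $(z,y)$ converges uniformly on $[0,T]$, in
probability, to the solution of
\[
dZ_i=dQ_i+\partial_l(\gamma_0^{-1})_{ij}J_{lj}\,dt,\qquad
dY_i=(h_3\,dQ-\Gamma_1Y\,dt)_i+\partial_l(h_3\gamma_0^{-1})_{ij}J_{lj}\,dt,
\]
where $dQ=\gamma_0^{-1}[(-h_1Y+h_2\eta+F_e)\,dt+\sigma_0\,dW']$ and
$\gamma_0J+J\gamma_0^*=\sigma_0\sigma_0^*$.
\end{cor}

\begin{proof}
Take $\ep=m$, $x=(z,y,\eta)$, $a_1v=(v,h_3v,0)$ and $a_2=-\gamma_0$. The
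assumptions of Section \ref{s:thm} hold on bounded sets of $x$. Both systems have
coefficients of linear growth, so neither explodes. Apply Theorem \ref{main}(i).
\end{proof}

\begin{rem}
In the limit of \cite[Section 6]{LWL}, one Wiener process drives both a slow and
a fast variable, which \eqref{sde} allows. The term $\Sigma_1\Sigma_2^*$
contributes nothing to \eqref{drift} there, because $G$ depends only on time and
position, and the position rows of $\Sigma_1$ vanish. That limit therefore
follows in the same way, given the stability of its fast matrix. This stability
is asserted in \cite{LWL}, and we do not re-examine it.
\end{rem}

\section{Homogenization for SDEs with State-Dependent Coefficients}\label{s:thm}

All bounds in the following assumptions are uniform in $t\in[0,T]$,
$x\in\RR^{n_1}$ and small $\ep$.

\begin{ass}\label{a:stab}
The eigenvalues of $a_2$ have real parts at most $-2\kappa$, where $\kappa>0$.
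\end{ass}

\begin{ass}\label{a:reg}
The functions $a_i,\nabla a_i,b_i,\sigma_i$ are bounded, continuous in $t$ and
Lipschitz in $x$. The $a_i$ are $C^2$ in $x$.
\end{ass}

\begin{ass}\label{a:init}
The initial data are $\mathcal F_0$-measurable, and
$|x^\ep(0)-X(0)|+|\ep v^\ep(0)|$ is $O(\sqrt\ep)$ in $L^q$ for every $q<\infty$.
\end{ass}

\begin{ass}\label{a:conv}
For some $\mu\in(0,\frac12]$,
\[
|a_i-A_i|+|\nabla a_i-\nabla A_i|+|b_i-B_i|+|\sigma_i-\Sigma_i|\le C\ep^\mu .
\]
\end{ass}

These follow from Assumptions A.2--A.5 of \cite{LWL}, with $\mu$ the minimum of
$\frac12$ and the eight exponents in Assumption A.5.

The matrices $a_2$ and $A_2$ range over a compact set of matrices with spectrum
in $\{\operatorname{Re}\lambda\le-2\kappa\}$. On this set
\begin{equation}\label{decay}
|e^{sa}|\le Ce^{-\kappa s},\qquad s\ge0,
\end{equation}
by Cauchy's formula on a fixed contour. Hence the inverses of $a$ and of the map
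$J\mapsto aJ+Ja^*$ are bounded on the set, and so are Lipschitz in $a$. It
follows that $B$ and $\Sigma$ are bounded and Lipschitz in $x$. The coefficients
of \eqref{sde} are locally Lipschitz with linear growth. Thus \eqref{sde} and
\eqref{limit} have unique global solutions.

Let $U^\ep(t,s)$ be the fundamental matrix of
$\ep\dot u=a_2(t,x^\ep(t),\ep)u$. For any fixed $K\geq1$, define
\[
\Omega_\ep=\Big\{\sup_{t\le T}|\ep v^\ep(t)|<1\Big\},\qquad
\Omega_\ep'=\Big\{\sup_{s\le t\le T}|U^\ep(t,s)|\le K\Big\}.
\]
The second event is needed only for comparison with \cite{LWL}.

\begin{thm}\label{main}
Let Assumptions \ref{a:stab}--\ref{a:conv} hold.
\begin{itemize}
\item[(i)] As $\ep\to0$, $\sup_{t\le T}|x^\ep(t)-X(t)|\to0$ in probability. This
remains true if the assumptions on the coefficients hold only on each bounded set
of $x$, provided the solutions do not explode.
\end{itemize}
Suppose also that
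\begin{equation}\label{H}\tag{H}
A_i\text{ and }\nabla A_i\text{ are $\mu$-H\"older in $t$, uniformly in $x$.}
\end{equation}
Let $q>0$. Put $r=q\mu$ if $\mu<\frac12$, and take any $r\in(0,q/2)$ if $\mu=\frac12$.
\begin{itemize}
\item[(ii)] We have $\PP(\Omega_\ep^c)=O(\ep^N)$ for every $N$, and
\begin{equation}\label{rate}
\EE\Big[\sup_{t\le T}|x^\ep(t)-X(t)|^q;\ \Omega_\ep\Big]=O(\ep^r).
\end{equation}
If $\ep$ runs through a sequence with $\sum\ep^N<\infty$ for some $N$, then
$\Omega_\ep$ in \eqref{rate} can be replaced by $\{\ep\le\ep_1\}$ for a positive
random variable $\ep_1$.
\item[(iii)] The estimate \eqref{rate} also holds with $\Omega'_\ep$ in place of $\Omega_\ep$.
\end{itemize}
\end{thm}

\begin{rem}\label{compare}
The exponent $r$ is that of \cite[Theorem A.6]{LWL}. The rate statement differs
from the one given there in two respects.

(a) Only continuity in $t$ is assumed in \cite{LWL}, although the proof there
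uses bounded time derivatives. With continuity alone there may be no power rate
(Example \ref{ex:time}). Condition \eqref{H} holds whenever the $A_i$ are
Lipschitz in $t$. To see this, apply
$\sup|\nabla h|^2\le C\sup|h|\operatorname{Lip}(\nabla h)$ to
$h=A_i(t,\cdot)-A_i(s,\cdot)$.

(b) In \cite{LWL} the expectation is taken over $\{\ep\le\ep_1\}$, with one
positive random variable $\ep_1$ for all $\ep$. Example \ref{ex:threshold} shows
that in general no choice of $\ep_1$ works, even under \eqref{H}. The threshold
comes from \cite[Lemma B.2]{LWL}, whose proof takes for granted that
$a_2(t,x^\ep(t),\ep)$ varies little over times of order $\ep$. Its defining
property implies $\{\ep\le\ep_1\}\subset\Omega'_\ep$ for a suitable $K$. So
whenever that threshold exists, (iii) gives the estimate exactly as stated in
\cite{LWL}. If $a_2+a_2^*\le0$, then $\Omega'_\ep$ is the whole space and the
expectation is unrestricted.
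\end{rem}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We drop the superscript $\ep$ and work with the momentum $p=\ep v$. Constants
$c,C>0$, and those implicit in $O(\cdot)$, do not depend on $\ep,t,x,p$. The
coefficients are extended to $t\ge T$ by their values at $T$. Let $\omega$ be the
modulus of continuity in $t$ of $(A_i,\nabla A_i)_{i=1,2}$, uniform in $x$, and put
\[
\rho=\ep^\mu+\omega(\ep)\ \ge\ \sqrt\ep .
\]
Until the last step of the proof we assume that $\rho\to0$.

The space-time generator of $(x,p)$ is
\[
\cL=\ep^{-1}(\cD+\cT)+\cL_0,\qquad
\cD=\ep\partial_t+(a_2p)\cdot\nabla_p,\qquad \cT=(a_1p)\cdot\nabla,
\]
where
\[
\cL_0=b_1\cdot\nabla+b_2\cdot\nabla_p+\tfrac12\sigma_1\sigma_1^*:\nabla^2
+(\sigma_1\sigma_2^*)_{lj}\,\partial_l\partial_{p_j}
+\tfrac12\sigma_2\sigma_2^*:\nabla_p^2
\]
has bounded coefficients. On polynomials in $p$, the operator $\cD$ preserves the
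degree and $\cT$ raises it by one. We begin by inverting $\cD$.

A \emph{form} is a function $f(t,x)$, constant in $t$ for $t\ge T$, whose values
are homogeneous polynomials in $p$ of a fixed degree, $1$ or $2$. Polynomials are
normed by their maximum on $|p|=1$, and vector-valued ones are treated
componentwise. Let $\|f\|_j$ be the supremum over $(t,x)$ of the norms of $f$ and
its $x$-derivatives up to order $j$. A matrix $a$ acts on polynomials by
$\hat af=(ap)\cdot\nabla_pf$. Since $(e^{s\hat a}f)(p)=f(e^{sa}p)$, the bound
\eqref{decay} holds for $\hat a_2$ and $\hat A_2$.

For functions $f,F$ of $(t,x)$, bounded uniformly in $\ep$, write $f\approx F$ if
\[
|f(t,x)-F(t',x)|\le C\rho\,(1+|t-t'|/\ep)\qquad\text{for all }t,t',x.
\]
This relation is preserved by sums and products. Since
$\omega(u)\le(1+u/\ep)\,\omega(\ep)$, we have $a_i\approx A_i$ and
$\nabla a_i\approx\nabla A_i$.

The next lemma uses the classical method of frozen coefficients, as in \cite{KP}
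and \cite[Lemma B.2]{LWL}. Here it is applied at a fixed point $x$, so nothing in
it is random.

\begin{lem}\label{cell}
For small $\ep$ the following holds. If $f$ is a continuous form, $C^2$ in $x$,
with $\|f\|_2<\infty$, then $\cD\chi=-f$ has a solution $\chi=\cR f$, which is a
$C^{1,2}$ form of the same degree. Moreover:
\begin{itemize}
\item[(a)] $\|\chi\|_j\le C\|f\|_j$ for $j=0,1,2$.
\item[(b)] If $f\approx F$, then $\chi\approx\bar\chi$, where
$\bar\chi(p)=\int_0^\infty F(e^{sA_2}p)\,ds$. If also $\nabla f\approx\nabla F$,
then $\nabla\chi\approx\nabla\bar\chi$.
\end{itemize}
\end{lem}

\begin{proof}
For each $x$, the equation is the linear ODE
$\ep\partial_t\chi+\hat a_2\chi=-f$. Put $\chi=-\hat a_2^{-1}f$ for $t\ge T$ and
solve backward on $[0,T]$. For fixed $\ep$ the Picard series converges in
$\|\cdot\|_2$. Thus $\chi,\nabla\chi,\nabla^2\chi$ are bounded, continuous in $x$
and uniformly Lipschitz in $t$, and $\chi$ is $C^{1,2}$.

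Fix $t,t',x$ and let $L=\hat A_2(t',x)$. Integrating the $s$-derivative of
$e^{sL}\chi(t+\ep s)$ gives
\begin{equation}\label{freeze}
\chi(t)=\int_0^\infty e^{sL}\big[f+(\hat a_2-L)\chi\big](t+\ep s)\,ds,
\end{equation}
where $|\hat a_2(t+\ep s)-L|\le C\rho(1+s+|t-t'|/\ep)$. With $t'=t$ we get
$\|\chi\|_0\le C\|f\|_0+C\rho\|\chi\|_0$. This is (a) for $j=0$ once
$C\rho\le\frac12$. If $f\approx F$, subtracting
$\bar\chi(t')=\int_0^\infty e^{sL}F(t')\,ds$ from \eqref{freeze} gives
$\chi\approx\bar\chi$.

The derivative $\partial_l\chi$ is a bounded solution of the same ODE with $f$
replaced by $\partial_lf+(\partial_l\hat a_2)\chi$. Differentiating
$\bar\chi=-\hat A_2^{-1}F$ shows that $\partial_l\bar\chi$ arises in the same way
from $\partial_lF+(\partial_l\hat A_2)\bar\chi$. The preceding paragraph
therefore gives (a) for $j=1$ and the rest of (b). One more differentiation gives
(a) for $j=2$.
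\end{proof}

The first use of the lemma shows that the momentum stays small.

\begin{prop}\label{small}
For $0<\gamma<\frac12$ and every $N$,
$\ \PP\big(\sup_{t\le T}|p(t)|\ge\ep^\gamma\big)=O(\ep^N)$.
\end{prop}

\begin{proof}
Let $V=\cR(|p|^2)$. Then $\|V\|_2\le C$ and
$V\approx\int_0^\infty|e^{sA_2}p|^2ds$. Since $|e^{sA_2}p|\ge e^{-Cs}|p|$, we
have $c|p|^2\le V\le C|p|^2$ for small $\ep$. Fix an integer $n\ge2$. For
$|p|\le\ep^\gamma$ and small $\ep$,
\[
\cL V^n=\frac n\ep V^{n-1}\big(-|p|^2+O(|p|^3)\big)+O(|p|^{2n-2})
\le|p|^{2n-2}\Big(C-\frac{c|p|^2}{\ep}\Big)\le C\ep^{n-1}.
\]
Let $\theta=T\wedge\inf\{t:|p(t)|\ge\ep^\gamma\}$. The stochastic integrand in
It\^o's formula for $V^n$ is bounded before $\theta$. With Assumption
\ref{a:init} this gives $\EE V^n(\theta,x(\theta),p(\theta))\le C\ep^{n-1}$. By
Markov's inequality the probability in question is $O(\ep^{n(1-2\gamma)-1})$, and
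$n$ is arbitrary.
\end{proof}

Two more uses of the lemma give the change of variable.

\begin{prop}\label{change}
There is an $\RR^{n_1}$-valued function $\Phi(t,x,p)$, $C^1$ in $t$ and $C^2$ in
$(x,p)$, such that
\[
|\Phi-x|+|\cL\Phi-B|+|(\nabla\Phi)\sigma_1+(\nabla_p\Phi)\sigma_2-\Sigma|
\le C\big(\rho+|p|^3/\ep\big).
\]
\end{prop}

\begin{proof}
Write $\cR(a_1p)=g(t,x)p$. By Lemma \ref{cell}, $\|g\|_2\le C$, $g\approx G$ and
$\nabla g\approx\nabla G$. The form $\cT(gp)=(a_1p)_l(\partial_lg)p$ is only
$C^1$ in $x$, so we replace the derivative by a difference quotient:
\[
f=(a_1p)_l\,\frac{g(t,x+\sqrt\ep\,e_l)-g(t,x)}{\sqrt\ep}\,p,
\]
where the $e_l$ are the coordinate vectors. From $\|g\|_2\le C$ we get
\[
\|f-\cT(gp)\|_0\le C\sqrt\ep,\qquad \|f\|_1\le C,\qquad\|f\|_2\le C/\sqrt\ep .
\]
In particular $f\approx F:=(A_1p)_l(\partial_lG)p$. Define
\[
\psi=\cR f,\qquad \Phi=x+gp+\psi .
\]
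Then $\|\psi\|_1\le C$ and $\|\psi\|_2\le C/\sqrt\ep$. Put
$\delta=\rho+|p|^3/\ep$, and note that
\[
|p|+|p|^2/\sqrt\ep\le2\big(\sqrt\ep+|p|^3/\ep\big)\le2\delta .
\]
Hence $\Phi-x=O(\delta)$, and
$(\nabla\Phi)\sigma_1+(\nabla_p\Phi)\sigma_2=\sigma_1+g\sigma_2+O(\delta)=\Sigma+O(\delta)$.

In the singular part of $\cL\Phi$, the term $\cD(gp)=-a_1p$ cancels $\cT x$. What
remains is
\[
\ep^{-1}(\cD+\cT)\Phi=\ep^{-1}\big(\cT(gp)-f+\cT\psi\big)
=O\big(|p|^2/\sqrt\ep+|p|^3/\ep\big)=O(\delta).
\]
The terms of $\cL_0\Phi$ that contain $p$ are $O(|p|+|p|^2/\sqrt\ep)$, so
\[
\cL_0\Phi_i=(b_1+gb_2)_i+(\partial_lg_{ij})(\sigma_1\sigma_2^*)_{lj}
+\tfrac12\sigma_2\sigma_2^*:\nabla_p^2\psi_i+O(\delta).
\]
Since $\psi_i$ is quadratic in $p$, the third term is
$\sum_k\psi_i(\sigma_2e_k)$. By Lemma \ref{cell}(b), it is within $O(\rho)$ of
\[
\sum_k\int_0^\infty F_i(e^{sA_2}\Sigma_2e_k)\,ds=(\partial_lG_{ij})(A_1J)_{lj}.
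\]
Replacing the coefficients in the first two terms by their limits also costs
$O(\rho)$. Thus $\cL\Phi=B+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $q\ge2$ and $0<\beta<\frac12$, and put $\gamma=(1+\beta)/3<\frac12$. Let
\[
\tau=T\wedge\inf\{t:|p(t)|\ge1\},\qquad \bar p=\sup_{t\le\tau}|p(t)|,\qquad
\Delta=\rho+\bar p^{\,3}/\ep+|x(0)-X(0)| .
\]
We have
$\bar p\le\ep^\gamma+|p(0)|+\mathbf 1\{\sup_{t\le T}|p(t)|\ge\ep^\gamma\}$. By
Proposition \ref{small} and Assumption \ref{a:init},
$\EE\Delta^q\le C(\rho+\ep^\beta)^q$.

Apply It\^o's formula to $\Phi(t,x(t),p(t))$ and subtract \eqref{limit}. By
Proposition \ref{change}, for $t\le\tau$,
\[
x(t)-X(t)=R_0(t)+\int_0^t\big[B(s,x)-B(s,X)+R_1\big]ds
+\int_0^t\big[\Sigma(s,x)-\Sigma(s,X)+R_2\big]dW,
\]
with adapted remainders satisfying $|R_j|\le C\Delta$. Let
$u(t)=\EE\sup_{s\le t\wedge\tau}|x(s)-X(s)|^q$, which is finite because $B$ and
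$\Sigma$ are bounded. As they are also Lipschitz, the H\"older and
Burkholder--Davis--Gundy inequalities give
$u(t)\le C\,\EE\Delta^q+C\int_0^tu(s)\,ds$. Since $\tau=T$ on $\Omega_\ep$,
Gronwall's lemma yields
\begin{equation}\label{key}
\EE\Big[\sup_{t\le T}|x(t)-X(t)|^q;\ \Omega_\ep\Big]
\le C\big(\ep^\mu+\omega(\ep)+\ep^\beta\big)^q .
\end{equation}
H\"older's inequality extends this to all $q>0$. By Proposition \ref{small},
$\PP(\Omega_\ep^c)=O(\ep^N)$ for every $N$. The three assertions follow from
these two estimates.

\smallskip
(ii) Under \eqref{H}, $\omega(\ep)=O(\ep^\mu)$. Take $\beta=r/q$ in \eqref{key}.
Along a sequence with $\sum\ep^N<\infty$, the Borel--Cantelli lemma shows that
almost surely only finitely many $\Omega_\ep$ fail. Let $\ep_1$ be half the
smallest $\ep$ for which $\Omega_\ep$ fails, or $1$ if there is none. Then
$\{\ep\le\ep_1\}\subset\Omega_\ep$.

\smallskip
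(iii) Let $M(t)=\int_0^tb_2\,ds+\int_0^t\sigma_2\,dW$. All moments of
$\sup_{t\le T}|M(t)|$ are $O(1)$. Solving the ODE for $p-M$ gives
\[
p(t)=M(t)+U^\ep(t,0)p(0)+\ep^{-1}\int_0^tU^\ep(t,s)\,a_2M(s)\,ds .
\]
By the first line of \eqref{sde},
$\EE[\sup_{t\le T}|x-X|^{2q};\Omega'_\ep]=O(\ep^{-4q})$. By the Cauchy--Schwarz
inequality, $\Omega'_\ep\setminus\Omega_\ep$ contributes at most
$C\ep^{-2q}\PP(\Omega_\ep^c)^{1/2}=O(\ep^r)$.

\smallskip
(i) We remove the assumption $\rho\to0$ by a cutoff, which also handles unbounded
coefficients (compare \cite{HHV}). Let $\pi:\RR^{n_1}\to\RR^{n_1}$ be smooth and
compactly supported, with $\pi(x)=x$ for $|x|\le R+1$. Evaluate all coefficients
at $\pi(x)$ instead of $x$, and call the resulting solutions $\tilde x,\tilde X$.
The new coefficients satisfy the assumptions globally. They also have $\rho\to0$,
by uniform continuity on compact sets. Hence
$\sup_{t\le T}|\tilde x-\tilde X|\to0$ in probability.

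Let $0<\lambda<1$. On the event where $\sup_{t\le T}|X|<R$ and
$\sup_{t\le T}|\tilde x-\tilde X|\le\lambda$, local uniqueness gives first
$\tilde X=X$ and then $\tilde x=x$. Therefore
\[
\limsup_{\ep\to0}\PP\Big(\sup_{t\le T}|x-X|>\lambda\Big)
\le\PP\Big(\sup_{t\le T}|X|\ge R\Big),
\]
and the right side tends to $0$ as $R\to\infty$.
\end{proof}

\section{Conclusions and Final Remarks}\label{s:end}

The proof rests on the single equation $\cD\chi=-f$. It explains three features
of the theorem.
\begin{itemize}
\item[(i)] The noise-induced drift is the It\^o correction of the change of
variable $\Phi$ at $p=0$.
\item[(ii)] Spectral stability suffices because the motion of $x$ perturbs the
Lyapunov function only at order $|p|^3$. For momenta of order one this
perturbation can dominate, which is why the expectation in \eqref{rate} must be
restricted.
\item[(iii)] Roughness in time enters the error \eqref{key} only through
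$\omega(\ep)$. It can slow the convergence, but it does not change the limit.
\end{itemize}

\appendix
\section{Two Examples for Section \ref{s:thm}}\label{s:ex}

Both examples satisfy the hypotheses of \cite[Theorem A.6]{LWL}, with
coefficients independent of $\ep$.

\begin{ex}[Continuity in time gives no power rate]\label{ex:time}
Take $n_1=n_2=1$, $T=2\pi$, zero initial data, and
\[
dx=a(t)v\,dt,\qquad \ep\,dv=-v\,dt+dW,\qquad
a(t)=2+\sum_{n\ge1}n^{-2}\cos(2^nt).
\]
Then $dX=a\,dW$, and $x(T)-X(T)=\int_0^Th\,dW$ is a centered Gaussian variable, with
\[
h(s)=\ep^{-1}\int_s^Te^{-(t-s)/\ep}a(t)\,dt-a(s).
\]
Let $\ep=2^{-n}$ and $\varphi(t)=\sin(t/\ep)+\cos(t/\ep)$. Since
$\ep^{-1}\int_0^te^{-(t-s)/\ep}\varphi(s)\,ds=\sin(t/\ep)$, Fubini's theorem gives
\[
\int_0^Th\varphi\,ds=-\int_0^Ta(t)\cos(t/\ep)\,dt=-\pi n^{-2}.
\]
As $\|\varphi\|_{L^2}=\sqrt{2\pi}$, we get $\|h\|_{L^2}\ge n^{-2}$. So
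$|x(T)-X(T)|\ge n^{-2}$ with probability more than $0.3$. On any events whose
probabilities tend to one, such as $\{\ep\le\ep_1\}$, the $q$th moment of the
error is eventually at least $n^{-2q}/4$. This is not $O(\ep^r)$ for any $r>0$.
\end{ex}

\begin{ex}[No threshold works for all $\ep$]\label{ex:threshold}
We use rotating stable matrices, in the manner of Markus and Yamabe \cite{MY}.
Let $R_\theta$ be the rotation of $\RR^2$ by the angle $\theta$, and let
\[
M_j=\begin{pmatrix}j&-3\\1&-2\end{pmatrix},\qquad j=0,1.
\]
Both matrices have negative trace and positive determinant, so they are stable.
Take $T=1$, $x=(\theta,y)\in\RR^2$ and
$p=\ep v=(p_0,p_1,p_2)\in\RR^2\times\RR^2\times\RR$, with
\begin{gather*}
\ep\dot\theta=(R_\theta e_1)\cdot p_0,\qquad \ep\dot y=(R_\theta e_1)\cdot p_1,\\
\ep\dot p_j=R_\theta M_jR_\theta^{-1}p_j\quad(j=0,1),\qquad
dp_2=-\ep^{-1}p_2\,dt+dW .
\end{gather*}
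The coefficients are smooth, periodic in $\theta$ and independent of $t$ and $y$,
so \eqref{H} holds. The noise reaches only $p_2$, and $B=0$, $\Sigma=0$.

Let $\xi$ be $\mathcal F_0$-measurable and uniform on $[0,1)$. Write $1/\ep=n+s$,
with $n$ an integer and $s\in[0,1)$. Let $E_\ep$ be the event that $\xi$ and $s$
lie in the same dyadic interval of length $2^{-n}$. Start from
\[
x(0)=0,\qquad p_2(0)=0,\qquad p_0(0)=p_1(0)=e_1\mathbf 1_{E_\ep}.
\]
Since $\PP(E_\ep)=2^{-n}$, Assumption \ref{a:init} holds, and $X\equiv0$. On
$E_\ep$, substitution shows that
\[
\theta=t/\ep,\qquad p_j=e^{jt/\ep}R_\theta e_1\quad(j=0,1),\qquad y=e^{t/\ep}-1 .
\]

Now let $\ep_1$ be any positive random variable. For large $n$,
$\PP(\ep_1\ge1/n)\ge\frac12$. As $s$ varies, $E_\ep$ runs through $2^n$ events
that cover the probability space. Hence some $\ep\in(\frac1{n+1},\frac1n]$
satisfies $\PP(E_\ep\cap\{\ep\le\ep_1\})\ge2^{-n-1}$. Along these values of $\ep$,
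\[
\EE\Big[\sup_{t\le1}|x(t)-X(t)|;\ \ep\le\ep_1\Big]\ge(e^n-1)\,2^{-n-1}\longrightarrow\infty .
\]
\end{ex}

\end{document}
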